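\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\tH}{\mathtt{H}}
\newcommand{\eqlaw}{\overset{\mathrm{law}}{=}}

\begin{document}

\title[A short proof of the Derrida--Hilhorst singularity]
{A short proof of the Derrida--Hilhorst singularity for a product of
random $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the leading Lyapunov exponent of the transfer matrices of the
random field Ising chain, as a function of a parameter $\eps$ which vanishes
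in the limit of strong interaction. Genovese, Giacomin and Greenblatt proved
that it equals $C\eps^{2\alpha}+O(\eps^{2\alpha+\varkappa})$, with
$\alpha\in(0,1)$ determined by the disorder, and so confirmed a prediction of
Derrida and Hilhorst. We give a short, self-contained proof of their theorem.
An algebraic identity and a moment estimate reduce the problem to an
expectation over two independent copies of a random series that does not
depend on $\eps$, and this expectation is evaluated by taking one residue.
The proof also gives a simple formula for $C$ and doubles the exponent
$\varkappa$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random transfer matrices and the strong interaction limit}

The free energy of a disordered one-dimensional system is often the growth
rate of a product of random matrices. This rate exists in great generality
\cite{FK}, but it can seldom be computed, and much of the literature is
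devoted to its behavior in limiting regimes (see \cite{CPV}). A basic example
is
\begin{equation}\label{eq:M}
M_n^\eps\,:=\,\begin{pmatrix}1&\eps\\ \eps Z_n&Z_n\end{pmatrix},
\qquad \eps\in(0,1)\,,
\end{equation}
where $Z_1,Z_2,\ldots$ are independent copies of a positive random variable
$Z$ with law $\mu$. Its leading Lyapunov exponent is, for any choice of norm,
\begin{equation}\label{eq:L}
\cL(\eps)\,:=\,\lim_{n\to\infty}\frac1n\,
\bbE\log\left\Vert M_n^\eps\cdots M_1^\eps\right\Vert .
\end{equation}
With $\eps=e^{-2J}$ and $Z_n=e^{-2h_n}$, the matrix \eqref{eq:M} is a multiple
of the transfer matrix of an Ising chain with coupling $J$ and fields $h_n$,
so $\eps\searrow0$ is the limit of strong interaction. The same limit is
relevant to the phase transition of the McCoy--Wu model \cite{MW,CGG}.

\subsection{Definitions and main result}

Write $\tM(u):=\bbE[Z^u]$, and suppose that $\bbE[\log Z]<0$ and
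$1<\bbE[Z]<\infty$. On $[0,1]$ the function $\tM$ is strictly convex, with
$\tM(0)=1$, $\tM'(0)<0$ and $\tM(1)>1$. Hence there is a unique
$\alpha\in(0,1)$ with $\tM(\alpha)=1$, and
\begin{equation}\label{eq:convex}
\tM(\beta)<1\ \text{ for }\beta\in(0,\alpha)\,,\qquad
\tM'(\alpha)=\bbE[Z^\alpha\log Z]>0\,.
\end{equation}
Derrida and Hilhorst \cite{DH} predicted that
$\cL(\eps)\sim C_\mu\eps^{2\alpha}$. Our purpose is to give a new proof of the
following result of Genovese, Giacomin and Greenblatt
\cite[Theorem~1.1]{GGG}.

\begin{theorem}\label{th:main}
Assume that
\begin{enumerate}
\item $\bbE[\log Z]<0$ and $\bbE[Z]>1$;
\item $Z$ takes its values in a compact interval
$[c_-,c_+]\subset(0,\infty)$;
\item $\mu$ has a continuously differentiable density.
\end{enumerate}
Then there are $C_\mu>0$ and $\varkappa>0$ such that, as $\eps\searrow0$,
\begin{equation}\label{eq:main}
\cL(\eps)\,=\,C_\mu\,\eps^{2\alpha}+O\left(\eps^{2\alpha+\varkappa}\right).
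\end{equation}
\end{theorem}

The proof identifies both constants. We will find
\begin{equation}\label{eq:C}
C_\mu\,=\,\frac{\pi}{\alpha\sin(\pi\alpha)}\,
\frac{\big(\bbE\left[(1+X_0)^\alpha-X_0^\alpha\right]\big)^2}
{\bbE[Z^\alpha\log Z]}\,,
\qquad X_0\,:=\,\sum_{n\ge1}Z_1\cdots Z_n\,.
\end{equation}
Moreover one can take $\varkappa=2\delta$ for any $\delta$ such that
\begin{equation}\label{eq:delta}
\begin{gathered}
0<\delta<\min(\alpha,1-\alpha)\,,\\
\tM(u)\neq1\ \text{ for all complex $u\ne\alpha$ with }
0<\Re u\le\alpha+\delta\,.
\end{gathered}
\end{equation}
For the same $\delta$, the argument of \cite{GGG} gives every
$\varkappa<\delta$.

\subsection{The two-scale approach and related work}

The matrix $M_n^\eps$ sends the column vector $(1,\eps x)$ to
$(1+\eps^2x)$ times the vector $(1,\eps Z_ng_\eps(x))$, where
\begin{equation}\label{eq:g}
g_\eps(x)\,:=\,\frac{1+x}{1+\eps^2x}\,.
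\end{equation}
This leads to Furstenberg's formula
\begin{equation}\label{eq:F}
\cL(\eps)\,=\,\bbE\log\left(1+\eps^2X_\eps\right),
\end{equation}
in which $X_\eps$ is stationary for the random map $x\mapsto Zg_\eps(x)$.
One cannot simply replace $X_\eps$ by its limit $X_0$ here. The expectation
is governed by values of order $\eps^{-2}$, and on that scale $g_\eps$ is not
close to $g_0$.

For this reason the analysis in \cite{DH} uses two scales: the law of $X_0$
is glued to an infinite measure, invariant for a second limiting chain, which
describes the scale $\eps^{-2}$. The proof in \cite{GGG} makes this rigorous.
It constructs the infinite measure, obtains the asymptotics of both measures
with power-law remainders, and shows that the glued measure is almost
invariant in a norm which the dynamics contracts.

We know of no other proof of Theorem~\ref{th:main}. Havret \cite{H} obtained
the regular part of the expansion of $\cL$ for general $\alpha>0$, with bounds
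on the singular part. A solvable continuum limit is studied in \cite{CGG},
and the critical case $\bbE[\log Z]=0$ in \cite{GG,C,DSS,CGGH}.

\subsection{Strategy of the proof and plan of the paper}

We will trade \eqref{eq:F} for a formula in which $X_\eps$ \emph{can} be
replaced by $X_0$. Then there is no second scale and no gluing, and no tail
asymptotics are needed, not even for $X_0$. The hypotheses of
Theorem~\ref{th:main} are in force from now on. We start from the following
standard facts.

\begin{lemma}\label{lem:X}
For every $\eps\in[0,1)$ there is a random variable $X_\eps$, a function of
$Z_1,Z_2,\ldots$ given by \eqref{eq:C} when $\eps=0$, such that
\begin{equation}\label{eq:fixed}
0<X_\eps\le X_0\qquad\text{and}\qquad X_\eps\eqlaw Zg_\eps(X_\eps)\,,
\end{equation}
with $Z$ independent of $X_\eps$. Formula \eqref{eq:F} holds for $\eps>0$,
and $\bbE[(1+X_0)^\beta]<\infty$ for $\beta\in(0,\alpha)$.
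\end{lemma}

Let $Y$ have the law of $1+X_0$, and take $Y$, $Z$ and the sequence $(Z_n)$
independent. The key observation, proved in Section~\ref{sec:identity}, is
the exact formula
\begin{equation}\label{eq:key}
\cL(\eps)\,=\,\bbE\log
\frac{1-\eps^2+\eps^2(1+X_\eps)Y}{1+\eps^2X_\eps Y}\,.
\end{equation}
Unlike the integrand in \eqref{eq:F}, this one decays when $X_\eps$ is large.
The singularity now comes from the large values of $Y$, whose law does not
depend on $\eps$. This suggests comparing $\cL(\eps)$ with
\begin{equation}\label{eq:Lambda}
\Lambda(\eps)\,:=\,\bbE\log\frac{1+\eps^2(1+X_0)Y}{1+\eps^2X_0Y}\,.
\end{equation}

\begin{lemma}\label{lem:compare}
If $0<\gamma<\beta<\alpha$, then
$\cL(\eps)-\Lambda(\eps)=O\left(\eps^2+\eps^{4\beta-2\gamma}\right)$.
\end{lemma}

The variables $X_0$ and $Y$ enter \eqref{eq:Lambda} only through products of
independent factors, so the Mellin transform of $\Lambda$ factorizes. This
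gives the last ingredient.

\begin{lemma}\label{lem:Lambda}
There exists $\delta$ satisfying \eqref{eq:delta}. For any such $\delta$ we
have $\Lambda(\eps)=C_\mu\eps^{2\alpha}+O(\eps^{2\alpha+2\delta})$, where
$C_\mu\in(0,\infty)$ is given by \eqref{eq:C}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\delta$ as in \eqref{eq:delta}, and apply Lemma~\ref{lem:compare} with
$\gamma=(\alpha-\delta)/3$ and $\beta=\alpha-\gamma$. Then
$4\beta-2\gamma=2\alpha+2\delta<2$, so
$\cL(\eps)=\Lambda(\eps)+O(\eps^{2\alpha+2\delta})$. Lemma~\ref{lem:Lambda}
now gives \eqref{eq:main} with $\varkappa=2\delta$.
\end{proof}

The three lemmas are proved in Sections~\ref{sec:X}, \ref{sec:compare}
and~\ref{sec:Mellin}. The proofs use no result from the papers we cite, but
they borrow several ideas.
\begin{itemize}
\item Lemma~\ref{lem:X} is known (see \cite[Section~2]{H}). We prove it by
backward iteration, in the manner of \cite{Letac}.
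\item Formula \eqref{eq:key} comes from placing one matrix between
independent left and right vectors, as in the cavity expression for a free
energy \cite{MP}. Left and right chains are used for the present model in
\cite{CGH}. The point here is to pair the chain at $\eps>0$ with the chain at
$\eps=0$. In the critical case, \cite{DSS} also rewrites Furstenberg's formula
so that rough information on the invariant measure suffices.
\item The moment bound \eqref{eq:D} is the contraction estimate of
\cite[Section~2]{GGG}, in the simple form that it takes for ordered random
variables.
\item The Mellin analysis of $X_0$ goes back to \cite{deC}, and the use of
the difference $(1+X_0)^u-X_0^u$ is Goldie's device \cite{Goldie}. We locate
the roots of $\tM(u)=1$ as in \cite[Section~4.1]{GGG}.
\end{itemize}

\subsection{Perspectives}

The following comments are not needed for the proof.
\begin{itemize}
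\item By \cite{Kesten,Goldie}, $\bbP(X_0>x)\sim c\,x^{-\alpha}$ as
$x\to\infty$, where
$c=\bbE[(1+X_0)^\alpha-X_0^\alpha]/(\alpha\tM'(\alpha))$. Thus
\[
C_\mu\,=\,\frac{\pi\alpha}{\sin(\pi\alpha)}\,c^2\,\bbE[Z^\alpha\log Z]\,.
\]
Up to a factor $\alpha$, this is the combination found by Enriquez, Sabot and
Zindy \cite{ESZ} in the stable limit law for a random walk in random
environment.
\item The restriction $\delta<\min(\alpha,1-\alpha)$ corresponds to the
remainder $O(\eps^{4\alpha}+\eps^2)$ of the continuum model \cite{CGG}.
\item Hypothesis (3) serves only to locate the roots of $\tM(u)=1$. When
$\log Z$ is arithmetic, the same proof gives a log-periodic amplitude of the
kind discussed in \cite{DH,GGG}: see Remark~\ref{rem:lattice}.
\end{itemize}

\section{Existence of the fixed points $X_\eps$}\label{sec:X}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
For $\eps\in[0,1)$, the maps $f_n(x):=Z_ng_\eps(x)$ are positive, continuous
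and increasing on $[0,\infty)$, and $f_n(x)\le Z_n(1+x)$. Hence
$f_1\circ\cdots\circ f_n(0)$ increases with $n$ to a limit
$X_\eps\in[Z_1,X_0]$, which for $\eps=0$ is the series in \eqref{eq:C}. For
$\beta\in(0,\alpha)$, subadditivity of $x\mapsto x^\beta$ gives
\[
\bbE\left[(1+X_0)^\beta\right]\,\le\,\sum_{n\ge0}\tM(\beta)^n\,<\,\infty\,.
\]
In particular $X_\eps$ is almost surely finite. By continuity
$X_\eps=f_1(X_\eps')$, where $X'_\eps$ is built in the same way from
$Z_2,Z_3,\ldots$, and this proves \eqref{eq:fixed}.

Now let $\eps>0$, $x_0:=0$ and $x_n:=f_n(x_{n-1})$. Reversing the order of
$Z_1,\ldots,Z_n$ shows that $x_n$ has the law of
$f_1\circ\cdots\circ f_n(0)$. By induction,
\[
M_n^\eps\cdots M_1^\eps\begin{pmatrix}1\\0\end{pmatrix}
=P_n\begin{pmatrix}1\\ \eps x_n\end{pmatrix},
\qquad P_n:=\prod_{k=0}^{n-1}\left(1+\eps^2x_k\right).
\]
The second column of $M_1^\eps$ is at most $\eps^{-1}$ times the first, entry
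by entry, so the same is true of the product. Taking as norm the sum of the
absolute values of the entries, we get
\[
P_n\,\le\,\Vert M_n^\eps\cdots M_1^\eps\Vert\,\le\,
(1+\eps^{-1})(1+x_n)P_n\,.
\]
Since $\bbE\log(1+x_n)\le\bbE\log(1+X_0)<\infty$, the exponent $\cL(\eps)$ is
the Ces\`aro limit of $\bbE\log(1+\eps^2x_k)$. By monotone convergence this
sequence tends to $\bbE\log(1+\eps^2X_\eps)$, which proves \eqref{eq:F}.
\end{proof}

\section{Estimating the Lyapunov exponent with two copies of $X_0$}
\label{sec:compare}

\subsection{An exact formula: proof of \eqref{eq:key}}\label{sec:identity}

For $x,y,z>0$ we have
\begin{equation}\label{eq:algebra}
\left(1+\eps^2x\right)\left(1+\eps^2\,zg_\eps(x)\,y\right)
\,=\,1-\eps^2+\eps^2(1+x)(1+zy)\,,
\end{equation}
because both sides are equal to
\[
\begin{pmatrix}1&\eps y\end{pmatrix}
\begin{pmatrix}1&\eps\\ \eps z&z\end{pmatrix}
\begin{pmatrix}1\\ \eps x\end{pmatrix}
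\,=\,1+\eps^2x+\eps^2(1+x)zy\,.
\]
Put $(x,y,z)=(X_\eps,Y,Z)$. By \eqref{eq:fixed} we have
$Zg_\eps(X_\eps)\eqlaw X_\eps$, and the case $\eps=0$ gives $1+ZY\eqlaw Y$.
By independence, each of the pairs $(Zg_\eps(X_\eps),Y)$ and $(X_\eps,1+ZY)$
therefore has the law of $(X_\eps,Y)$. Taking logarithms and expectations in
\eqref{eq:algebra}, and using \eqref{eq:F}, we obtain
\[
\cL(\eps)+\bbE\log\left(1+\eps^2X_\eps Y\right)
\,=\,\bbE\log\left(1-\eps^2+\eps^2(1+X_\eps)Y\right).
\]
Both logarithms lie between $0$ and $\log(1+(1+X_0)Y)$, which is integrable
by Lemma~\ref{lem:X}. This proves \eqref{eq:key}. \qed

\subsection{Replacing $X_\eps$ by $X_0$}

We will use repeatedly that
\begin{equation}\label{eq:theta}
\frac{v}{1+v}\,\le\,v^\theta\qquad\text{for }v>0,\ \theta\in[0,1]\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
For $x,w>0$ set
\[
\phi(x,w)\,:=\,\log\frac{1+w(1+x)}{1+wx}\,,
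\]
so that $\Lambda(\eps)=\bbE\,\phi(X_0,\eps^2Y)$. The numerator in
\eqref{eq:key} is at least $1$, so adding $\eps^2$ to it raises its logarithm
by at most $\eps^2$. That is,
\begin{equation}\label{eq:step1}
0\,\le\,\bbE\,\phi(X_\eps,\eps^2Y)-\cL(\eps)\,\le\,\eps^2 .
\end{equation}
Next, by \eqref{eq:theta},
\[
0\,\le\,-\partial_x\phi(x,w)\,=\,\frac{w}{1+wx}\cdot\frac{w}{1+w+wx}
\,\le\,\frac{(wx)^\gamma}{x}\cdot w^{\beta-\gamma}
\,=\,w^\beta x^{\gamma-1}.
\]
Take $w=\eps^2Y$ and integrate over $x\in[X_\eps,X_0]$. Since $Y$ is
independent of $(X_\eps,X_0)$,
\begin{equation}\label{eq:step2}
0\,\le\,\bbE\,\phi(X_\eps,\eps^2Y)-\Lambda(\eps)
\,\le\,\frac{\eps^{2\beta}\,\bbE[Y^\beta]}{\gamma}\,D\,,
\qquad D:=\bbE\left[X_0^\gamma-X_\eps^\gamma\right]<\infty\,.
\end{equation}
It remains to bound $D$. By \eqref{eq:fixed},
$D=\tM(\gamma)\,\bbE[(1+X_0)^\gamma-g_\eps(X_\eps)^\gamma]$. Concavity of
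$x\mapsto x^\gamma$ gives
\[
(1+X_0)^\gamma-(1+X_\eps)^\gamma\,\le\,X_0^\gamma-X_\eps^\gamma\,,
\]
while $(1+v)^{-\gamma}\ge(1+v)^{-1}$ and \eqref{eq:theta} give
\[
(1+X_\eps)^\gamma-g_\eps(X_\eps)^\gamma
\,\le\,(1+X_\eps)^\gamma\,\frac{\eps^2X_\eps}{1+\eps^2X_\eps}
\,\le\,\eps^{2\beta-2\gamma}(1+X_0)^\beta .
\]
Adding these two inequalities we find
$D\le\tM(\gamma)\big(D+\eps^{2\beta-2\gamma}\,\bbE[Y^\beta]\big)$. As
$\tM(\gamma)<1$, this means
\begin{equation}\label{eq:D}
D\,\le\,\frac{\tM(\gamma)\,\bbE[Y^\beta]}{1-\tM(\gamma)}\,
\eps^{2\beta-2\gamma}.
\end{equation}
Since $\bbE[Y^\beta]<\infty$, the lemma follows from \eqref{eq:step1},
\eqref{eq:step2} and \eqref{eq:D}.
\end{proof}

\section{Asymptotic behavior of $\Lambda$}\label{sec:Mellin}

This section contains the proof of Lemma~\ref{lem:Lambda}.

\subsection{The roots of $\tM(u)=1$}

By hypothesis (2), $\tM$ is entire. If $p$ is the density of $\mu$,
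integration by parts gives
\[
(u+1)\,\tM(u)\,=\,\Big[z^{u+1}p(z)\Big]_{c_-}^{c_+}
-\int_{c_-}^{c_+}z^{u+1}p'(z)\dd z\,,
\]
and the right-hand side is bounded on the strip $0\le\Re u\le1$. So there is
$R$ such that
\begin{equation}\label{eq:half}
|\tM(u)|\le\tfrac12\qquad\text{for }0\le\Re u\le1,\ |\Im u|\ge R\,.
\end{equation}
In particular $1-\tM$ has only finitely many zeros in this strip. None of
them has $0<\Re u<\alpha$, since there $|\tM(u)|\le\tM(\Re u)<1$. If
$\tM(\alpha+iy)=1$ with $y$ real, then
$\bbE[Z^\alpha(1-\cos(y\log Z))]=0$, which forces $y=0$ because $Z$ has a
density. Hence every sufficiently small $\delta>0$ satisfies
\eqref{eq:delta}.

\subsection{Mellin analysis of $\Lambda$}

For $0<\Re u<1$ define
\[
\tH(u)\,:=\,\bbE\left[(1+X_0)^u-X_0^u\right]
\,=\,\bbE\int_0^1u\,(X_0+r)^{u-1}\dd r\,.
\]
The last integrand has modulus at most $|u|\,r^{\Re u-1}$. Thus $\tH$ is
holomorphic on this whole strip, and
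\begin{equation}\label{eq:Hbound}
|\tH(u)|\,\le\,|u|/\Re u\,.
\end{equation}
Clearly $\tH(\alpha)>0$, so $C_\mu\in(0,\infty)$ by \eqref{eq:convex}. Since
$1+X_0\eqlaw Y$ and $X_0\eqlaw ZY$, we also have
\begin{equation}\label{eq:HY}
\tH(u)\,=\,\big(1-\tM(u)\big)\,\bbE[Y^u]\qquad\text{for }0<\Re u<\alpha\,.
\end{equation}

Integration by parts and Euler's beta integral give, for $0<\Re u<1$,
\[
\int_0^\infty w^{-u-1}\log(1+w)\dd w
\,=\,\frac1u\int_0^\infty\frac{w^{-u}}{1+w}\dd w
\,=\,\frac{\pi}{u\sin(\pi u)}\,.
\]
This function decays exponentially on vertical lines. Fixing
$\beta\in(0,\alpha)$, we therefore have by Mellin inversion
\[
\log(1+w)\,=\,\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}
\frac{\pi\,w^u}{u\sin(\pi u)}\dd u\,,\qquad w>0\,.
\]
Apply this to $w=\eps^2(1+X_0)Y$ and to $w=\eps^2X_0Y$, subtract, and take
expectations. Fubini's theorem applies because $\bbE[w^\beta]<\infty$ in both
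cases. By independence, the difference of the two values of $\bbE[w^u]$ is
$\eps^{2u}\,\tH(u)\,\bbE[Y^u]$, so \eqref{eq:HY} yields
\begin{equation}\label{eq:Mellin}
\Lambda(\eps)\,=\,\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}
\frac{\pi}{u\sin(\pi u)}\,\frac{\tH(u)^2}{1-\tM(u)}\,\eps^{2u}\dd u\,.
\end{equation}

Let $\delta$ satisfy \eqref{eq:delta}. In the strip
$\beta\le\Re u\le\alpha+\delta$, the only singularity of the integrand is a
simple pole at $\alpha$, with residue
\[
-\frac{\pi}{\alpha\sin(\pi\alpha)}\,
\frac{\tH(\alpha)^2}{\tM'(\alpha)}\,\eps^{2\alpha}
\,=\,-C_\mu\,\eps^{2\alpha}.
\]
By \eqref{eq:half} and \eqref{eq:Hbound}, the integrand is
$O(|u|e^{-\pi|\Im u|})$ as $|\Im u|\to\infty$, uniformly in this strip. We may
thus move the line of integration to the right:
\[
\Lambda(\eps)\,=\,C_\mu\,\eps^{2\alpha}
+\frac1{2\pi i}\int_{\alpha+\delta-i\infty}^{\alpha+\delta+i\infty}
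\frac{\pi}{u\sin(\pi u)}\,\frac{\tH(u)^2}{1-\tM(u)}\,\eps^{2u}\dd u\,.
\]
On the new line $|\eps^{2u}|=\eps^{2\alpha+2\delta}$, and the rest of the
integrand is absolutely integrable and does not depend on $\eps$. The last
term is therefore $O(\eps^{2\alpha+2\delta})$. This proves
Lemma~\ref{lem:Lambda}, and with it Theorem~\ref{th:main}. \qed

\begin{remark}\label{rem:lattice}
Keep hypotheses (1) and (2), but suppose instead of (3) that
$\log Z\in h\bbZ$ almost surely, with $h>0$ maximal.
Lemma~\ref{lem:compare} and \eqref{eq:Mellin} still hold, as their proofs do
not use (3). Now $\tM$ has period $2\pi i/h$, and the zeros of $1-\tM$ with
real part $\alpha$ are the points $u_k=\alpha+2\pi ik/h$, $k\in\bbZ$. By
periodicity, for small $\delta>0$ there is no other zero in the strip
$\beta\le\Re u\le\alpha+\delta$, and $1/(1-\tM)$ is uniformly bounded on the
edges of this strip and on its cross-sections at the heights $(2k+1)\pi/h$.
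The same shift of contour then gives
\[
\cL(\eps)\,=\,\frac{\eps^{2\alpha}}{\tM'(\alpha)}
\sum_{k\in\bbZ}\frac{\pi\,\tH(u_k)^2}{u_k\sin(\pi u_k)}\,\eps^{4\pi ik/h}
+O\left(\eps^{2\alpha+2\delta}\right).
\]
The series converges absolutely by \eqref{eq:Hbound}, and its sum is periodic
in $\log\eps$ with period $h/2$.
\end{remark}

\end{document}
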